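\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trim}{\textsc{Trim}}

\title{An $m^{0.15+\eps}$-Approximation for Steiner $k$-Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Steiner $k$-Forest with $m$ terminal pairs admits an $O(m^{0.15+\eps})$-approximation for every constant $\eps>0$. The best previous bound in terms of $m$ was $\tilde O(m^{1/4})$, and the dense-versus-random conjecture rules out any exponent below $1/8$. On $n$-vertex graphs the same algorithm is an $O(n^{0.199})$-approximation, improving on the recent ratios $n^{0.3+\eps}$ of Chlamt\'a\v{c} and $\tilde O(n^{1/4})$ of Zhao and Xiao. Both results hold for arbitrary graphs and weights, and carry over to non-preemptive Dial-a-Ride.
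\end{abstract}

\section{Introduction}

An instance of Steiner $k$-Forest consists of an $n$-vertex undirected graph with non-negative edge weights, a list of $m$ terminal pairs, and an integer $k\le m$. We must connect at least $k$ of the pairs by a subgraph of least weight.

On a unit-weight star, this is the Smallest $k$-Edge Subgraph problem~\cite{HJ06}, which has an $n^{3-2\sqrt2+\eps}\approx n^{0.172}$ approximation~\cite{CDK12}. That ratio comes from the log-density method~\cite{BCCFV10}, which guesses a few vertices of the optimum and walks from them. It is optimal under the dense-versus-random conjecture.

The general problem has lagged well behind. Gupta et al.~\cite{GHNR10} gave an $O(\min\{\sqrt n,\sqrt k\})$-approximation, and Dinitz et al.~\cite{DKN17} reached $n^{0.448}$ for unit weights. Chlamt\'a\v{c}~\cite{Chl26} recently obtained $n^{0.3+\eps}$ using trees of bounded height, and asked how close one can come to the star case. Zhao and Xiao~\cite{ZX26b} then lowered the ratio to $\tilde O(n^{1/4})$. As only the terminals matter, their result gives $\tilde O(m^{1/4})$, the best known bound in terms of the number of pairs. For Dial-a-Ride with $m$ requests, this exponent had been obtained in~\cite{ZX26a}.

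We bring the log-density method to trees, and prove the following.

\begin{theorem}\label{thm:m}
For every constant $\eps>0$, Steiner $k$-Forest has a randomized polynomial time $O(m^{3/20+\eps})$-approximation. Pairs may be repeated.
\end{theorem}

\begin{theorem}\label{thm:n}
For every constant $\eps>0$, Steiner $k$-Forest has a randomized polynomial time $O(n^{20/101+\eps})$-approximation when $m\le n^{O(1)}$, and so whenever the pairs are distinct. In particular, it has an $O(n^{0.199})$-approximation.
\end{theorem}

For distinct pairs we have $m\le n^2$, so Theorem~\ref{thm:m} alone recovers the bound of~\cite{Chl26}, and it improves that bound polynomially unless the demand graph is almost dense. For sparse demands it is not far from optimal: under the dense-versus-random conjecture the right exponent of $m$ lies between $0.125$ and $0.15$, where it was previously known to lie between $0.125$ and $0.25$. We do not determine the exact exponent in either parameter, and we do not expect our constants to be tight.

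Our algorithm solves the minimum-ratio version of the problem. The reduction of Gupta et al.~\cite{GHNR10} turns a $\rho$-approximation for that version into an $O(\rho\log^2m)$-approximation for non-preemptive Dial-a-Ride with $m$ explicitly listed requests. Both theorems therefore hold for Dial-a-Ride as well.

\subsection{Overview of our results}

We start, as in~\cite{Chl26}, from a regularized tree of constant height. Guessing a few terminals of the optimum singles out a set of candidate terminals, for instance the neighbors of one terminal in the demand graph. We measure such a set by two exponents. Its \emph{loss} says how much of the optimum it misses, and its \emph{excess} says how many useless candidates it contains. The log-density algorithms~\cite{BCCFV10,CDK12} manipulate these sets by two operations: moving to the neighbors of the set, and intersecting it with the neighborhood of another guessed vertex.

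On a star, a set that fails to expand already gives a good small solution. On a tree this is false, because a small solution can be spread over many expensive edges near the root. We add two ideas.

First, we buy a \emph{union} of many candidate sets of the same shape, so that they share the upper levels of the tree. If the union is still too expensive, we can point to a level that is responsible, and we learn a good deal about that level (Lemma~\ref{lem:bottleneck}).

Second, we turn that level to our advantage. We replace the candidate set by all the terminals that share an ancestor with it at the responsible level. This \emph{closure} reduces the loss at a controlled price in excess. A few rounds give a set whose loss and excess are both small, and such a set yields a good solution.

The algorithm simply tries all constructions of bounded size. The analysis assumes that they all fail, and deduces from linear inequalities between the exponents that the instance must be large.

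\paragraph{Organization of the paper.} Section~\ref{sec:prelim} reduces the problem to a counting problem, and Section~\ref{sec:round} gives the rounding procedure. Section~\ref{sec:main} contains the algorithm and the main lemmas. Sections~\ref{sec:m} and~\ref{sec:n} derive the two guarantees, and Section~\ref{sec:hard} gives the conditional lower bound.

\section{Preliminaries}\label{sec:prelim}

Let $N=m$ for Theorem~\ref{thm:m} and $N=n$ for Theorem~\ref{thm:n}. The notation $\tilde O$ hides powers of $\log N$, with exponents that may depend on $\eps$. At the cost of a factor $2$, we work in the shortest-path metric on the terminals.

We use the following reductions from~\cite{GHNR10} and~\cite[Section 2]{Chl26}. By the greedy covering argument, it suffices to approximate the minimum-ratio problem: find a tree and at most $k$ pairs connected by it, minimizing the weight per pair. We embed the metric in a random dominating tree with expected distortion $O(\log N)$~\cite{FRT04}, and root it at a guessed vertex of the optimum. Height reduction~\cite[Claim 2.4]{CEK06} then gives a rooted tree of height $O(1/\eps)$, in which the cost of connecting any set of terminals to the root does not decrease, and grows by a factor of at most $N^\eps$.

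The \emph{cost} of a set of pairs is the weight of the subtree joining their terminals to the root. After guessing, we know numbers $\beta$ and $\hat k\le k$ such that some $\hat k$ pairs have cost at most $\beta$. To obtain the ratio $\tilde O(\rho N^\eps)$, we need a nonempty set $F$ of at most $\hat k$ pairs with cost $\tilde O(\rho)\,\beta|F|/\hat k$.

Add edges of weight zero so that every terminal has its own node at depth $d-1$, where $d=O(1/\eps)$. Below these nodes, give each pair two private leaves. We identify a pair with the tuple
\[(X_0,\dots,X_d,\;Y_0,\dots,Y_d)\]
of the nodes on the paths from the root to its two leaves. Thus $X_s$ determines $X_{s-1}$, and each of $X_d,Y_d$ determines the pair. Every other coordinate takes at most $n$ values.

For a set $\Omega$ of tuples and a set $Z$ of coordinates, let $\Omega_Z$ be the projection of $\Omega$ on $Z$. Call $\Omega$ \emph{uniform} if, for every $Z$, the nonempty fibers of this projection have the same size up to a factor $\tilde O(1)$. The next lemma is a weak form of a theorem of Alon et al.~\cite{ANSTV07}, and plays the role of the regularization in~\cite{Chl26}. We prove it in Appendix~\ref{app:uniform}.

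\begin{lemma}\label{lem:uniform}
A set of $N^{O(1)}$ tuples of constant length can be partitioned into $\tilde O(1)$ uniform sets in polynomial time.
\end{lemma}

\begin{definition}
Let $E^*\subseteq E$ be nonempty sets of tuples. A nonempty $F\subseteq E$ is a \emph{$\rho$-solution} for $E^*$ if $|F|\le|E^*|$ and, for every single coordinate $Z$,
\[\frac{|F_Z|}{|F|}\le\rho\cdot\frac{|E^*_Z|}{|E^*|}.\]
\end{definition}

\begin{theorem}\label{thm:tech}
For constant $d$, there is a deterministic polynomial time algorithm that, given a uniform set $P$ of at most $m$ pairs, outputs a list of subsets of $P$ with the following property. For every nonempty uniform $P^*\subseteq P$, the list contains an $m^{3/20+o(1)}$-solution for $P^*$. If $m\le n^{O(1)}$, it also contains an $n^{20/101+o(1)}$-solution.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:m} and~\ref{thm:n}]
Discard the pairs whose root paths use an edge heavier than $\beta$. Put the edges of weight at most $\beta/m$ in one class, and classify the others by weight, up to a factor $2$. Partition the pairs by the classes of their $2d$ edges, and refine this partition by Lemma~\ref{lem:uniform}. Some part $P$ contains $\tilde\Omega(\hat k)$ of the $\hat k$ optimum pairs. Applying the lemma to these gives a uniform $P^*\subseteq P$ of cost at most $\beta$, with $\tilde\Omega(\hat k)\le|P^*|\le\hat k$.

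For a coordinate $Z$ other than the root, the edge above any node of $P_Z$ weighs at most $2\beta/|P^*_Z|$. Hence a $\rho$-solution $F$ costs at most $4d\rho\beta|F|/|P^*|$. We run Theorem~\ref{thm:tech} on every part, and return the set of best ratio among those with at most $\hat k$ pairs. Rescaling $\eps$ absorbs the remaining factors.
\end{proof}

\subsection{Counting in the exponent}

Suppose that Theorem~\ref{thm:tech} fails for the algorithm described below. Then there is a constant $\theta>3/20$ (respectively, $\theta>20/101$) and a sequence of instances with $N\to\infty$ whose lists contain no $\rho$-solution, where $\rho=N^\theta$. The analysis involves only boundedly many sets and projections, all of size $\rho^{O(1)}$. We pass to a subsequence on which the logarithms to base $\rho$ of all these sizes converge. The same goes for the best ratio in each list.

For uniform sets $\Omega^*\subseteq\Omega$, define
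\[K(Z)=\lim\log_\rho|\Omega_Z|,\qquad H(Z)=\lim\log_\rho|\Omega^*_Z|,\qquad J=K-H.\]
As usual, $K(Z\mid Z')=K(ZZ')-K(Z')$, and likewise for $H$ and $J$. By uniformity, every value of $Z'$ in $\Omega$ extends to $\rho^{K(Z\mid Z')+o(1)}$ values of $Z$, and the same holds for $\Omega^*$ and $H$. This has two consequences.
\begin{itemize}
\item $K$ and $H$ are limits of the normalized Shannon entropies of a random tuple, so they obey the usual entropy inequalities. The symbol $I$ always denotes mutual information with respect to $H$.
\item $J$ obeys the chain rule, and $J(Z\mid Z')\ge0$ because $\Omega^*\subseteq\Omega$.
\end{itemize}

\section{A general rounding procedure}\label{sec:round}

For $0\le a,b\le d$, let $P^{a,b}$ be the projection of $P$ on $(X_0,\dots,X_a,Y_0,\dots,Y_b)$. It is uniform. The algorithm builds a list $\mathcal L^{a,b}$ of subsets of $P^{a,b}$, and its output is $\mathcal L^{d,d}$. It uses two simple procedures.

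\paragraph{Trimming.} Let $F\subseteq P^{a,b}$ and let $L\ge1$ be an integer. For each level $s$, list $F_{X_s}$ in depth-first order, and divide it into at most $L$ consecutive blocks of size at most $\lceil|F_{X_s}|/L\rceil$. The common refinement of these divisions splits $F$ into at most $(d+1)L$ parts, and we keep the largest. The procedure $\Trim(F)$ does this on the $X$ side with parameter $L$, then on the $Y$ side with parameter $L'$, and finally keeps any $T$ of the remaining tuples. It returns the results for all powers of two $L,L',T\le 2m$ for which this is possible.

\paragraph{Lifting.} A \emph{lift} of a set $F\subseteq P^{a-1,b}$ replaces each tuple by $T$ of its extensions in $P^{a,b}$. We form one lift for every power of two $T$ for which this is possible. Lifts from $P^{a,b-1}$ are symmetric.

\medskip
The list $\mathcal L^{a,b}$ will include $\Trim(P^{a,b})$ and the lifts of all sets in $\mathcal L^{a-1,b}$ and $\mathcal L^{a,b-1}$. Say that $(a,b)$ is \emph{solved} if, for some constant $f<1$, the list $\mathcal L^{a,b}$ contains a $\rho^{f+o(1)}$-solution for the projection of $P^*$. Write $K_0,H_0,J_0$ for the exponents of the sets $P^*\subseteq P$.

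\begin{lemma}\label{lem:prune}
There is an unsolved $(a,b)$ with $1\le a,b<d$, $H_0(X_a\mid Y_b)\ge1$ and $H_0(Y_b\mid X_a)\ge1$.
\end{lemma}

\begin{proof}
Clearly $(0,0)$ is solved, and by assumption $(d,d)$ is not. Take a minimal unsolved $(a,b)$, and let $E^*$ be the corresponding projection of $P^*$.

Suppose that $a\ge1$, and take a $\rho^{f+o(1)}$-solution $F$ for $(a-1,b)$, where $f<1$. Each of its tuples has at least $\rho^{H_0(X_a\mid X_{a-1}Y_b)-o(1)}$ extensions. So some lift $F'$ has $|F'|\le|E^*|$ and keeps the ratio $\rho^{f+o(1)}$ in all the old coordinates. In the new coordinate,
\[\frac{|F'_{X_a}|}{|F'|}\le1=\rho^{H_0(Y_b\mid X_a)+o(1)}\,\frac{|E^*_{X_a}|}{|E^*|}.\]
Since $(a,b)$ is unsolved, $H_0(Y_b\mid X_a)\ge1$. This forces $b\ge1$ and $a<d$. The symmetric argument completes the proof.
\end{proof}

Fix this $(a,b)$ from now on. Let $E^*\subseteq E$ be the projections of $P^*\subseteq P$, and write $X=X_a$ and $Y=Y_b$. We continue to call the elements of $E$ pairs. The fact that $(a,b)$ is unsolved is used only through the following lemma.

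\begin{lemma}\label{lem:round}
Suppose that $\mathcal L^{a,b}$ includes $\Trim(F)$. Let $A,B\ge0$ and $M$ be such that, for all $s,t$,
\[|F|\ge\rho^{H_0(XY)+M-o(1)},\qquad |F_{X_s}|\le\rho^{H_0(X_s)+A+o(1)},\qquad |F_{Y_t}|\le\rho^{H_0(Y_t)+B+o(1)}.\]
Then $M\le\max\{A-1,\;B-1,\;A+B-2\}$.
\end{lemma}

\begin{proof}
Suppose not. If $M\le0$, take $L=L'=1$ and $T=\rho^{H_0(XY)+M-o(1)}\le|E^*|$. This gives a $\rho^{f+o(1)}$-solution with $f=\max\{A,B\}-M<1$.

If $M>0$, then $(A-1)_++(B-1)_+<M$, where $x_+=\max\{x,0\}$. Choose $0<f<1$ with $(A-f)_++(B-f)_+\le M$, and trim with $L\approx\rho^{(A-f)_+}$ and $L'\approx\rho^{(B-f)_+}$. At least $\rho^{H_0(XY)-o(1)}$ pairs remain, and each coordinate $Z$ takes at most $\rho^{H_0(Z)+f+o(1)}$ values. A suitable $T$ gives a $\rho^{f+o(1)}$-solution. In both cases $(a,b)$ would be solved.
\end{proof}

We will use the following parameters:
\begin{gather*}
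q=I(X;Y),\qquad j_X=J_0(X\mid Y),\qquad j_Y=J_0(Y\mid X),\\
g_X=J_0(X)-2,\qquad g_Y=J_0(Y)-2,\qquad g=\max\{g_X,g_Y\},\qquad G=J_0(XY)-2,\\
\psi_s=J_0(X\mid X_s),\qquad \psi'_t=J_0(Y\mid Y_t).
\end{gather*}
Apply Lemma~\ref{lem:round} to $F=E$, with $A=J_0(X)$, $B=J_0(Y)$ and $M=J_0(XY)$. Since $M\ge A,B$, it gives $G\le g_X+g_Y$. Together with the chain rule, this shows that
\begin{equation}\label{eq:base}
G=g_X+j_Y=g_Y+j_X,\qquad 0\le j_X\le g_X,\qquad 0\le j_Y\le g_Y.
\end{equation}
By Lemma~\ref{lem:prune}, $H_0(XY)\ge q+2$ and $H_0(X),H_0(Y)\ge q+1$. Hence
\begin{equation}\label{eq:size}
K_0(XY)\ge4+q+G,\qquad \max\{K_0(X),K_0(Y)\}\ge3+q+g.
\end{equation}
When $N=m$, we have $K_0(XY)\le1/\theta<20/3$. When $N=n$, we have $K_0(X),K_0(Y)\le1/\theta<101/20$. So Theorem~\ref{thm:tech} will follow from the two inequalities
\begin{equation}\label{eq:goal}
q+G\ge\frac83\qquad\text{and}\qquad q+g\ge2+\frac1{20}.
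\end{equation}

\section{Main algorithm}\label{sec:main}

\subsection{Patterns and unions}

The \emph{pattern} is a fixed rooted tree of variables, of depth $R=50$. Each variable lies on the $X$ side or the $Y$ side, and the root lies on the $X$ side. Every variable of depth less than $R$ has the following children: $R$ \emph{neighbors}, which lie on the other side, and, for each level $s$ of its own side, $R$ \emph{$s$-siblings}, which lie on the same side.

An \emph{assignment} over $E$ gives each variable a value in $E_X$ or $E_Y$, according to its side. A neighbor must form a pair of $E$ with its parent, and an $s$-sibling must have the same level-$s$ ancestor as its parent. We view an assignment as a tuple whose coordinates are the values of the variables and of all their ancestors in the input tree. This tuple has constant length.

\begin{algorithm}[h]
\caption{Building the lists}\label{alg:main}
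\begin{algorithmic}
\For{all $0\le a,b\le d$, in order of increasing $a+b$}
 \State put $\Trim(P^{a,b})$, and all lifts from $\mathcal L^{a-1,b}$ and $\mathcal L^{a,b-1}$, into $\mathcal L^{a,b}$
 \State partition the assignments over $P^{a,b}$ into uniform parts (Lemma~\ref{lem:uniform})
 \For{every part $\Omega$, set $V$ of variables, and variable together with a neighbor}
  \State for $v\in\Omega_V$, let $E_v$ be the set of pairs these two variables take in $\Omega$ when $V=v$
  \For{every power of two $W\le|\Omega_V|$}
   \State choose $W$ sets $E_v$ by greedy maximum coverage, and let $F$ be their union
   \State add $\Trim(F)$ to $\mathcal L^{a,b}$
  \EndFor
 \EndFor
\EndFor
\State \Return $\mathcal L^{d,d}$
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} runs in polynomial time. For our fixed $(a,b)$, some part $\Omega$ contains an $\tilde\Omega(1)$ fraction of the assignments over $E^*$. By Lemma~\ref{lem:uniform}, it contains a uniform set $\Omega^*$ of such assignments which is still an $\tilde\Omega(1)$ fraction of them all. From now on $K,H,J$ refer to $\Omega^*\subseteq\Omega$, and $X,Y$ also denote variables of the pattern. Everything below holds equally with the two sides exchanged.

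\begin{lemma}\label{lem:markov}
Let $X$ be a variable with a neighbor $Y$ and an $s$-sibling $\bar X$. On the coordinates of $(X,Y)$ we have $H=H_0$ and $K(\cdot\mid\cdot)\le K_0(\cdot\mid\cdot)$. If $V$ avoids the subtree of $Y$, then
\[H(Y\mid XV)=H_0(Y\mid X)\qquad\text{and}\qquad J(Y\mid XV)\le j_Y.\]
If $V$ avoids the subtree of $\bar X$, then
\[H(\bar X\mid X_sV)=H_0(X\mid X_s)\qquad\text{and}\qquad J(\bar X\mid X_sV)\le\psi_s.\]
\end{lemma}

\begin{proof}
Since $E^*$ is uniform, all its pairs extend to the same number of assignments, up to a factor $\tilde O(1)$. So $\Omega^*_{XY}$ is an $\tilde\Omega(1)$ fraction of $E^*$, which gives $H=H_0$. The upper bounds on $K$ hold because all assignments are over $E$. They imply the bounds on $J$ once we know the equalities for $H$.

The exponent of $|\Omega^*|$ equals that of the number of assignments over $E^*$. It is the sum of $H_0(X)$ for the root, a term $H_0(Y\mid X)$ or $H_0(X\mid Y)$ for each neighbor, and a term $H_0(X\mid X_s)$ or $H_0(Y\mid Y_s)$ for each $s$-sibling. Expand the same exponent by the chain rule, taking parents before children and leaving the subtree of $Y$ for last. Each term is at most the corresponding term of the sum, so they are all equal. Thus the entropy of $Y$ is still $H_0(Y\mid X)$ given all variables outside its subtree. It follows that $H(Y\mid XV)=H_0(Y\mid X)$. The argument for $\bar X$ is the same.
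\end{proof}

\subsection{Probes}

A \emph{probe} is a variable $X$ together with a set $V$ of variables. Its \emph{loss} and \emph{excess} are
\[\tau=I(X;V)\qquad\text{and}\qquad\sigma=J(X\mid V).\]
A correct guess for $V$ leaves a set of candidates for $X$. This set contains a $\rho^{-\tau}$ fraction of the nodes $E^*_X$, and it is $\rho^\sigma$ times as large as that portion.

A child of $X$ is \emph{fresh} if its subtree avoids $V$. Our probes are built by at most twenty of the operations below, so fresh children of every kind always exist. With each probe we fix a fresh neighbor $Y$, and put
\[\tau_s=I(X_s;V),\quad\sigma_s=J(X_s\mid V),\quad\tau'_t=I(Y_t;V),\quad\sigma'_t=J(Y_t\mid V),\quad c=J(Y\mid XV).\]
The first four quantities are non-negative and non-decreasing in the level. By Lemma~\ref{lem:markov}, $0\le c\le j_Y$ and $I(XY;V)=\tau$.

\begin{description}
\item[Start.] If $V$ is a single variable adjacent to $X$ by the neighbor relation, the loss is $q$ and the excess is at most $j_X$.
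\item[Step and hair.] The \emph{step} of the probe is $(Y,V)$, with loss $\tau'\le\tau$ and excess $\sigma'$. Its \emph{hair} is $(X,V\cup\{Y\})$, with loss $\tau^\circ$ and excess $\sigma^\circ$. The chain rule gives
\begin{equation}\label{eq:split}
\tau^\circ=q+\tau-\tau',\qquad\sigma'+\sigma^\circ=\sigma+c.
\end{equation}
\item[Closure.] The \emph{closure at level $s$} is $(\bar X,V)$, for a fresh $s$-sibling $\bar X$. At levels $r\le s$ it has the same $\tau_r,\sigma_r$ as the original probe. By Lemma~\ref{lem:markov}, at every deeper level it has loss $\tau_s$ and excess at most $\sigma_s+\psi_s$.
\end{description}

Consider the unions that Algorithm~\ref{alg:main} forms from $V$ and $(X,Y)$. Put $w^*=K(XY)-K(XY\mid V)$, and let $W=\rho^{w+o(1)}$ with $0\le w\le w^*$. Each pair of $\Omega_{XY}$ lies in a $\rho^{-w^*+o(1)}$ fraction of the sets $E_v$. So $W$ random sets cover $\rho^{w+K(XY\mid V)-o(1)}$ pairs in expectation, and the greedy choice is within a constant factor of the best. The union has at most $\rho^{\min\{w+K(X_s\mid V),\,K(X_s)\}+o(1)}$ nodes at level $s$. Therefore Lemma~\ref{lem:round} applies with
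\begin{equation}\label{eq:union}
\begin{aligned}
M_w&=w+\sigma+c-\tau,\\
A_w&=\max_s\,\min\{w+\sigma_s-\tau_s,\ J(X_s)\},\\
B_w&=\max_t\,\min\{w+\sigma'_t-\tau'_t,\ J(Y_t)\}.
\end{aligned}
\end{equation}

We first look at a single candidate set.

\begin{lemma}\label{lem:single}
Every probe satisfies at least one of the following:
\begin{enumerate}
\item $c\le\tau-1$;
\item $\sigma^\circ\le\tau-1$;
\item $\sigma_s+\tau-\tau_s\ge2+\sigma^\circ$ for some level $s$.
\end{enumerate}
In particular, if $\tau<1$ then $\sigma\ge2-\tau+\sigma^\circ$.
\end{lemma}

\begin{proof}
Take $w=0$. Then $A_0\le\max_s(\sigma_s-\tau_s)\le\sigma$ and $B_0\le\sigma'$. By~\eqref{eq:split}, $M_0=\sigma+c-\tau=\sigma'+\sigma^\circ-\tau$. The inequalities $M_0\le A_0-1$, $M_0\le B_0-1$ and $M_0\le A_0+B_0-2$ give the three alternatives, in order.
\end{proof}

\begin{corollary}\label{cor:closure}
If $\tau_s<1$, there is a probe on the same side with loss at most $q+\tau_s$ and excess at most $\sigma_s+\max\{\tau_s,\psi_s\}-2$. In particular,
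\[\sigma_s+\max\{\tau_s,\psi_s\}\ge2.\]
\end{corollary}

\begin{proof}
The closure at level $s$ has loss less than $1$, so the third alternative of Lemma~\ref{lem:single} holds for it at some level $r$. The left side of that alternative is at most $\sigma_s+\tau_s$ if $r\le s$, and at most $\sigma_s+\psi_s$ if $r>s$. The required probe is the hair of the closure.
\end{proof}

Next we enlarge the union until some level exceeds its budget by a prescribed amount $A$.

\begin{lemma}\label{lem:bottleneck}
Let $1\le A<2$, and suppose that $\sigma_s-\tau_s\le A$ at all levels. Then there is a level $s$ with $\psi_s<2+g_X-A$ and the following property. Put $D=\tau-\tau_s$. If $D<1$, there is a level $t$ such that
\begin{align}
\tau'_t&\le\tau-2+A-\sigma^\circ,\label{eq:b1}\\
\psi'_t&\le g_Y+D-c-(\sigma-\sigma_s),\label{eq:b2}\\
\sigma'_t+\psi'_t&\le\sigma_s-\sigma^\circ+g_Y+D.\label{eq:b3}
\end{align}
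\end{lemma}

\begin{proof}
The function $A_w$ is continuous and non-decreasing, and $A_0\le A$. At $w=w^*$ we have $M_w=J(XY)\ge A_w,B_w$, so Lemma~\ref{lem:round} forces $A_{w^*}\ge2>A$. Let $w<w^*$ be the largest value with $A_w\le A$. Then $A_w=A$, and some level $s$ satisfies
\[w+\sigma_s-\tau_s=A\qquad\text{and}\qquad J_0(X_s)\ge J(X_s)>A.\]
The second relation is the bound on $\psi_s$. The first gives $M_w=A+(\sigma-\sigma_s)+c-D$.

If $D<1$, then $M_w>A-1$. Since $A\ge1$, Lemma~\ref{lem:round} now gives $B_w\ge M_w+2-A$. Let $t$ attain the maximum in $B_w$. Then
\[J_0(Y_t)\ge2+(\sigma-\sigma_s)+c-D\qquad\text{and}\qquad\sigma'_t-\tau'_t\ge\sigma+c-\tau+2-A.\]
The first inequality is~\eqref{eq:b2}. As $\sigma'_t\le\sigma'=\sigma+c-\sigma^\circ$, the second gives~\eqref{eq:b1}, and~\eqref{eq:b3} follows from~\eqref{eq:b2}.
\end{proof}

Lemma~\ref{lem:single} bounds the excess of probes with loss below $1$. Combining a union with two closures extends our reach to loss below $2$.

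\begin{lemma}\label{lem:two}
If a probe has $\tau<2$, $\sigma\le1$ and $\sigma+g_X<2$, then
\[(\sigma-\sigma^\circ)+g+\tau\ge3\qquad\text{or}\qquad2(\sigma-\sigma^\circ)+g_X+c+\tau\ge4.\]
\end{lemma}

\begin{proof}
Write $\xi=\sigma-\sigma^\circ$, and suppose that both inequalities fail. Apply Lemma~\ref{lem:bottleneck} with $A=\max\{1,\sigma+g_X\}$. Its level $s$ has $\psi_s<2-\sigma$. Since $\sigma_s\le\sigma\le1$, Corollary~\ref{cor:closure} shows that $\tau_s\ge1$. Thus $D\le\tau-1<1$, and we obtain a level $t$. By~\eqref{eq:b1} and~\eqref{eq:b3},
\[\tau'_t\le\max\{\tau-1,\ \xi+g_X+\tau-2\}<1,\qquad\sigma'_t+\psi'_t\le\xi+g_Y+\tau-1<2.\]
Also $\sigma'_t\le\xi+c$ and $c\le g$, so
\[\sigma'_t+\tau'_t\le\max\{\xi+g+\tau-1,\ 2\xi+g_X+c+\tau-2\}<2.\]
This contradicts Corollary~\ref{cor:closure} for the step at level $t$.
\end{proof}

In applications, note that $g_X+c$ is at most $G$, and also at most $2g$.

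\section{The approximation as a function of $m$}\label{sec:m}

We prove the first inequality in~\eqref{eq:goal}, treating $q<2$ and $q\ge2$ separately. In the proofs of Lemmas~\ref{lem:smallq} and~\ref{lem:largeq} we name the sides so that $j_X\le j_Y$. By~\eqref{eq:base}, we then have $g=g_Y=G-j_X$ and $j_X\le G/2$.

\begin{lemma}\label{lem:smallq}
If $q<2$, then $q+G\ge8/3$.
\end{lemma}

\begin{proof}
Suppose that $q+G<8/3$. Take a start probe on the $X$ side, so that $\tau=q$ and $\sigma\le j_X\le G/2$. If $q<1$, Lemma~\ref{lem:single} gives $G\ge4-2q$, and hence $q+G>3$. So $q\ge1$ and $G<5/3$.

Lemma~\ref{lem:two} applies, since $\sigma<1$ and $\sigma+g_X\le G<2$. Its first alternative fails, because $\sigma+g+q\le G+q$. The second gives $\sigma-\sigma^\circ>2/3$. It follows that $j_X>2/3$ and $G>4/3$, and that
\[q<\frac43,\qquad g<2-q,\qquad\sigma^\circ<\frac G2-\frac23<\frac23-\frac q2.\]

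If $\tau^\circ<2$, apply Lemma~\ref{lem:two} to the hair. Its second alternative would give $\tau^\circ\ge4-2\sigma^\circ-G>2q\ge2$. So the first holds, and $\tau^\circ\ge3-\sigma^\circ-g>1/3+3q/2$. In either case,
\[\tau'=2q-\tau^\circ\le\max\Big\{2q-2,\ \frac q2-\frac13\Big\}\le q-\frac23<1.\]
The step has excess $\sigma'\le j_X+j_Y\le G$. Lemma~\ref{lem:single} now gives $G\ge2-\tau'\ge8/3-q$, a contradiction.
\end{proof}

When $q\ge2$, the start probe has too much loss for Lemma~\ref{lem:two}. We use two unions in succession to find a better probe.

\begin{lemma}\label{lem:double}
Suppose that a probe on the $X$ side has loss $\tau_\star$ and excess $\sigma_\star$, where $\sigma_\star+G+\max\{\tau_\star,2\}<3$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] Some probe on the $Y$ side has loss at most $q+\tau_\star-2$ and excess at most $\sigma_\star+j_Y+g_Y-1$.
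\item[(b)] We have $\sigma_\star+g_X+g_Y\ge1$. Moreover, for some $0\le\gamma\le\max\{j_X,j_Y\}$, some probe has loss at most $q+\tau_\star+\sigma_\star+G-3-\gamma$ and excess at most $g+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\sigma_\star+G<1$ and $\tau_\star<3$. Put $\delta_X=0$ and $\delta_Y=j_Y$.

\emph{The first union.} Apply Lemma~\ref{lem:bottleneck} with $A=1$. If $D\ge1$, select the given probe and the level $u=s$. Otherwise select its step and the level $u=t$. Let $Z$ be the side of the selected probe, and $Z'$ the other side. In both cases the selected probe satisfies
\[\tau_u\le\tau_\star-1,\qquad\sigma_u\le\sigma_\star+\delta_Z<1,\qquad\sigma_u+\psi_u\le\sigma_\star+g_Z+1<2.\]
Corollary~\ref{cor:closure} then gives $\tau_u\ge1$.

For the rest of the proof, the probe notation refers to the closure $(Z,V)$ of the selected probe at level $u$, and $Z'$ also denotes its fresh neighbor. We have
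\[1\le\tau\le\tau_\star-1,\qquad\sigma\le\sigma_\star+g_Z+1<2.\]
Also $\sigma_s\le\sigma_\star+\delta_Z$ for $s\le u$, and $\tau_s=\tau$ for $s\ge u$. Hence $\sigma_s-\tau_s<1$ at all levels.

\emph{The second union.} Apply Lemma~\ref{lem:bottleneck} with $A=1$ again, obtaining a level $s$ with $\psi_s<1+g_Z$.

Suppose first that $D\ge1$. Then $s<u$ and $\tau_s\le\tau_\star-2<1$. Corollary~\ref{cor:closure} gives a probe on side $Z$ with loss at most $q+\tau_\star-2$ and excess at most $\sigma_\star+\delta_Z+g_Z-1$. This bound is negative if $Z=X$. So $Z=Y$, and (a) holds.

Suppose now that $D<1$. We obtain a level $t$ with $\tau'_t\le\tau_\star-2<1$, and
\[\sigma'_t+\tau'_t\le\sigma+c+\tau_\star-2\le\sigma_\star+G+\tau_\star-1<2.\]
By Corollary~\ref{cor:closure} and~\eqref{eq:b3},
\[2\le\sigma'_t+\psi'_t\le\sigma_s+g_{Z'}+D.\]
If $s<u$, the right side is less than $\sigma_\star+\delta_Z+g_{Z'}+1\le\sigma_\star+G+1<2$. So $s\ge u$ and $D=0$. The last display now gives $\sigma_\star+g_X+g_Y\ge1$, and~\eqref{eq:b2} gives $\psi'_t\le g_{Z'}-c$.

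It remains to exploit the level $t$. Put $\gamma=j_{Z'}-c$. The step has excess $\sigma'\le\sigma+c\le\sigma_\star+G+1-\gamma$. By Lemma~\ref{lem:single}, its loss satisfies
\[\tau'\ge\min\{1,2-\sigma'\}\ge1-\sigma_\star-G+\gamma.\]
Since $I(Z';V\mid Z)=0$, we get
\[q-I(Z'_t;Z)=I(Z';Z\mid Z'_t)\ge I(Z';V\mid Z'_t)=\tau'-\tau'_t\ge3-\tau_\star-\sigma_\star-G+\gamma.\]
Close the start probe $(Z',\{Z\})$ at level $t$. The result has loss $I(Z'_t;Z)$ and excess at most $j_{Z'}+\psi'_t\le g+\gamma$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:largeq}
If $q\ge2$, then $q+G\ge8/3$.
\end{lemma}

\begin{proof}
Write $q=2+r$, and suppose that $G+r<2/3$. A start probe on the $X$ side has excess at most $j_X\le G/2$, so Lemma~\ref{lem:double} applies to it.

\paragraph{Case (a).} We obtain a probe on the $Y$ side with loss at most $2+2r$ and excess at most $j_X+j_Y+g_Y-1=G+j_Y-1$. Since $3G+2r<2$, Lemma~\ref{lem:double} applies to this probe too, with the sides exchanged. Outcome (a) would give a probe of excess at most
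\[(G+j_Y-1)+j_X+g_X-1=2G+j_X-2<0.\]
Outcome (b) would give
\[1\le(G+j_Y-1)+g_X+g_Y=2G+g_Y-1\le3G-1<1.\]
Both are impossible.

\paragraph{Case (b).} Here $G+g_X=j_X+g_Y+g_X\ge1$, so $g_X>1/3+r$. Hence $\gamma$ and $j_X$ are at most $j_Y=G-g_X<1/3-2r$. We obtain a probe with
\[\tau\le1+2r+j_X+G-\gamma<2,\qquad\sigma\le g+\gamma<1.\]
Using $g+j_X=G$, we find that
\[\sigma+g+\tau\le1+2r+3G<3,\qquad2\sigma+G+\tau\le1+2r+4G+\gamma<4.\]
This contradicts Lemma~\ref{lem:two}.
\end{proof}

\section{The approximation as a function of $n$}\label{sec:n}

We now prove the second inequality in~\eqref{eq:goal}. Let $\eta=1/20$, and suppose that $q+g<2+\eta$. Since $G\le2g$, Lemma~\ref{lem:largeq} shows that $q<2$.

For $\tau<2$, either alternative of Lemma~\ref{lem:two} gives $\sigma-\sigma^\circ\ge2-g-\tau/2$. Thus
\begin{equation}\label{eq:n1}
\sigma-\sigma^\circ>q-\eta-\tau/2\qquad\text{if }\tau<2,\ \sigma\le1\text{ and }\sigma+g<2.
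\end{equation}
It follows that
\begin{equation}\label{eq:n2}
\sigma>q-\eta-\tau/2\qquad\text{if }q\le\tau<2,\text{ and for every probe if }q<1+\eta.
\end{equation}
Indeed, in these ranges the right side is less than $1$, and it is negative if $\tau\ge2$. If $\sigma+g\ge2$, then $\sigma>q-\eta$. The remaining case is covered by~\eqref{eq:n1}. Finally, Lemma~\ref{lem:single} says that
\begin{equation}\label{eq:n3}
\sigma^\circ\le\max\{\tau-1,\ \sigma+\tau-2\}\qquad\text{or}\qquad c\le\tau-1.
\end{equation}

Let $\Pi_1$ be a start probe, and let $\Pi_{i+1}$ be the step of $\Pi_i$. Write $\ell_i$ for the loss of $\Pi_i$, so $\ell_1=q$. The hair of $\Pi_i$ has loss $q+\ell_i-\ell_{i+1}$, and we write $h_i$ for its excess. By~\eqref{eq:split}, the excesses of $\Pi_1,\Pi_2,\Pi_3$ are at most $g$, $2g-h_1$ and $3g$. If $\ell_2<1$, Lemma~\ref{lem:single} for $\Pi_2$ gives
\begin{equation}\label{eq:n4}
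h_2<2+2\eta-2q+\ell_2-h_1.
\end{equation}

\paragraph{Case 1: $q\ge1+\eta$.} Here $g<1$, and~\eqref{eq:n2} for $\Pi_1$ gives $q<1.4$.

We claim that $h_1\le q-1$. By~\eqref{eq:n3}, this holds unless $\Pi_1$ has $c\le q-1$. In that event, Lemma~\ref{lem:two} gives
\[h_1\le2g+q-3<1+2\eta-q\qquad\text{or}\qquad2h_1\le3g+2q-5<1+3\eta-q.\]
Either way $h_1<\eta\le q-1$, as claimed.

Applying~\eqref{eq:n2} to the hairs shows that, for each $i$,
\begin{equation}\label{eq:n5}
\ell_i-\ell_{i+1}\ge2-q\qquad\text{or}\qquad h_i>\frac q2-\eta-\frac{\ell_i-\ell_{i+1}}2.
\end{equation}
For $i=1$, this says that $\ell_2\le2q-2$ or $\ell_2<2h_1+2\eta$. In both cases
\[\ell_2<2q-2+2\eta<0.9\qquad\text{and}\qquad\ell_2-h_1\le2q-2+\eta.\]
So $h_2<3\eta=0.15$ by~\eqref{eq:n4}.

For $i=2$, the second alternative of~\eqref{eq:n5} would give $h_2>1-q/2-2\eta>0.2$. Hence the first holds, and $\ell_3<3q-4+2\eta<0.3$. Lemma~\ref{lem:single} for $\Pi_3$ then gives $h_3\le3g+\ell_3-2<5\eta=0.25$.

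For $i=3$, the first alternative fails because $\ell_3<2-q$. The second gives $h_3>q/2-\eta-0.15\ge0.325$, a contradiction.

\paragraph{Case 2: $q<1+\eta$.} Now~\eqref{eq:n2} holds for all probes, and we use it to derive three stronger bounds. First, every probe satisfies
\begin{equation}\label{eq:n6}
\sigma+2\sigma^\circ>3q-5\eta-\tfrac32\tau.
\end{equation}
To see this, apply~\eqref{eq:n2} to the hair, which gives
\begin{equation}\label{eq:n7}
\tau'<\tau-q+2\eta+2\sigma^\circ.
\end{equation}
If $\tau'\ge1$, adding~\eqref{eq:n7} to~\eqref{eq:n2} gives $\sigma+2\sigma^\circ>1+2q-3\eta-\frac32\tau$, which suffices. If $\tau'<1$, apply Lemma~\ref{lem:single} to the step, and~\eqref{eq:n2} to the hair of the step, whose loss is at most $q+\tau'$. This gives $\sigma'>2+q/2-\eta-\frac32\tau'$. On the other hand, $\sigma'\le\sigma+g-\sigma^\circ$. Hence $\sigma-\sigma^\circ>\frac32q-2\eta-\frac32\tau'$, and substituting~\eqref{eq:n7} proves~\eqref{eq:n6}.

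Second, every probe satisfies
\begin{equation}\label{eq:n8}
3\sigma>5q-7\eta-\tfrac52\tau.
\end{equation}
When~\eqref{eq:n1} applies, add twice that inequality to~\eqref{eq:n6}. If $\tau\ge2$, the right side of~\eqref{eq:n8} is negative. If $\tau<1$, use $\sigma\ge2-\tau$. In the remaining case $\tau\ge1$ and $\sigma>q-\eta$, which suffices.

Third, apply~\eqref{eq:n8} to the step and the hair, and use~\eqref{eq:split}. This shows that
\begin{equation}\label{eq:n9}
\text{if }c\le\tau-1,\text{ then }\quad3\sigma+\tfrac{11}2\tau>3+\tfrac{15}2q-14\eta.
\end{equation}

For $\Pi_1$, the hypothesis of~\eqref{eq:n9} requires $q\ge1$, while its conclusion requires $q<0.77$. So $h_1<\eta$ by~\eqref{eq:n3}, and~\eqref{eq:n7} gives $\ell_2<2h_1+2\eta<4\eta$. The hair of $\Pi_1$ has excess less than $1$ and loss at most $2q$, so $q\ge1/2$ by Lemma~\ref{lem:single}.

Finally, consider the hair of $\Pi_2$. By~\eqref{eq:n4}, its loss and excess satisfy
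\[\tau<q+4\eta,\qquad\sigma<2-2q+5\eta.\]
If $\tau<1$, Lemma~\ref{lem:single} gives $q<9\eta<1/2$, which we have excluded. So $\tau\ge1$, and therefore $q>0.8$ and $\sigma<1$. The conclusion of~\eqref{eq:n9} would require $8q<3+51\eta$, that is, $q<0.7$. Thus~\eqref{eq:n3} gives $\sigma^\circ\le\tau-1$, and then~\eqref{eq:n6} gives
\[2-2q+5\eta>\sigma>3q+2-5\eta-\tfrac72\tau>2-\tfrac q2-19\eta.\]
This says that $q<16\eta=0.8$, a contradiction.

\medskip
Both inequalities in~\eqref{eq:goal} are now proved. By~\eqref{eq:size}, they contradict the choice of $\theta$. This completes the proof of Theorem~\ref{thm:tech}.\qed

\section{Conditional hardness as a function of $m$}\label{sec:hard}

For comparison, we record what the standard hardness assumption gives in terms of $m$. The dense-versus-random conjecture, as stated in~\cite{CDK12}, is the following. Let $0<\alpha<1$, let $\eps>0$ be sufficiently small, and let $\ell\le\sqrt n$. Then no polynomial time algorithm distinguishes $G(n,n^{\alpha-1})$, with high probability, from a graph that has an $\ell$-vertex subgraph with $\ell^{1+\alpha-\eps}$ edges.

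Take $\alpha=1/3$ and $\ell=\sqrt n$, and put $k=n^{2/3-\eps/2}$. An input with more than $n^{4/3}$ edges can be declared non-random, so we may assume that $m\le n^{4/3}$. Following~\cite{HJ06}, turn the vertices into the leaves of a unit-weight star, and the edges into terminal pairs.

In the dense case, the optimum is at most $\sqrt n$. In the random case, with high probability every set of $v\le n^{2/3}$ vertices spans $O(v\log n)$ edges, so the optimum is $\tilde\Omega(k)$. The gap is $\tilde\Omega(n^{1/6-\eps/2})\ge m^{1/8-\eps}$. Thus the conjecture rules out an $O(m^{1/8-\delta})$-approximation for every $\delta>0$. Closing the gap between $1/8$ and $3/20$ remains open, as does the gap between $3-2\sqrt2$ and $20/101$ for the exponent of $n$.

\section{Statement on extent of large language model use}

The results, proofs and text of this paper were produced by a large language model. The proofs have not been machine-checked.

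\begin{thebibliography}{99}

\bibitem{ANSTV07} N.~Alon, I.~Newman, A.~Shen, G.~Tardos, and N.~Vereshchagin. Partitioning multi-dimensional sets in a small number of ``uniform'' parts. \emph{European Journal of Combinatorics}, 28:134--144, 2007.

\bibitem{BCCFV10} A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, and A.~Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. In \emph{STOC}, 2010.

\bibitem{CEK06} C.~Chekuri, G.~Even, and G.~Kortsarz. A greedy approximation algorithm for the group Steiner problem. \emph{Discrete Applied Mathematics}, 154, 2006.

\bibitem{Chl26} E.~Chlamt\'a\v{c}. An $n^{0.3+\eps}$-approximation for Steiner $k$-Forest. arXiv:2610.09932, 2026.

\bibitem{CDK12} E.~Chlamt\'a\v{c}, M.~Dinitz, and R.~Krauthgamer. Everywhere-sparse spanners via dense subgraphs. In \emph{FOCS}, 2012.

\bibitem{DKN17} M.~Dinitz, G.~Kortsarz, and Z.~Nutov. Improved approximation algorithm for Steiner $k$-Forest with nearly uniform weights. \emph{ACM Transactions on Algorithms}, 2017.

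\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{Journal of Computer and System Sciences}, 69, 2004.

\bibitem{GHNR10} A.~Gupta, M.~Hajiaghayi, V.~Nagarajan, and R.~Ravi. Dial a ride from $k$-forest. \emph{ACM Transactions on Algorithms}, 2010.

\bibitem{HJ06} M.~Hajiaghayi and K.~Jain. The prize-collecting generalized Steiner tree problem via a new approach of primal-dual schema. In \emph{SODA}, 2006.

\bibitem{ZX26a} J.~Zhao and M.~Xiao. Improved approximations for dial-a-ride problems. arXiv:2601.21652, 2026.

\bibitem{ZX26b} J.~Zhao and M.~Xiao. Approximation and inapproximability of non-preemptive dial-a-ride. arXiv:2610.30021, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:uniform}}\label{app:uniform}

\begin{proof}
Let $\Omega$ be the given set, and let $p$ be the length of its tuples. For each tuple and each set $Z$ of coordinates, record the size of its $Z$-fiber in $\Omega$, rounded down to a power of two. There are at most $\Lambda=O(\log N)^{2^p}$ possible records. Let $\Omega'$ be the set of tuples with the most common record $(t_Z)_Z$. Then $|\Omega'|\ge|\Omega|/\Lambda$. For each $Z$, the set $\Omega'$ has at most $|\Omega|/t_Z$ nonempty $Z$-fibers, each of size less than $2t_Z$.

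As long as the current set has a nonempty $Z$-fiber with fewer than $t_Z/(2^{p+1}\Lambda)$ tuples, for some $Z$, delete that fiber. Each fiber is deleted at most once. So the number of deleted tuples is at most
\[2^p\cdot\frac{|\Omega|}{2^{p+1}\Lambda}\le\frac{|\Omega'|}2.\]
What remains is uniform, and has at least $|\Omega|/(2\Lambda)$ tuples. Remove it from $\Omega$ and repeat. After $O(\Lambda\log N)$ rounds, no tuples are left.
\end{proof}

\end{document}
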